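# A short elementary proof of Carlsson's AGT theorem at central charge one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlsson proved that the rank two Ext operator at $t_1+t_2=0$ is the tensor product of a Heisenberg vertex operator and a Liouville vertex operator. We prove his theorem in full with three elementary calculations: a telescoping sum, a matrix that is unitriangular modulo 2, and a Cauchy determinant.

## 1. Introduction

### Previous results

The AGT correspondence [AGT] identifies Nekrasov partition functions with conformal blocks. Carlsson [C, Theorem 1] proved an operator form of it at central charge one, for an explicit Segal–Sugawara action. Taking traces gives the AGT identities on the torus.

His proof quotes the rank one formula of Nekrasov–Okounkov and Carlsson–Okounkov [NO, CO]. Gavrylenko and Marshakov [GM, §2] derive that formula, up to sign, from Wick's theorem and Cauchy's determinant. To my knowledge, Carlsson's argument combined with this derivation is the simplest complete proof of his theorem so far.

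Operator forms of AGT at general central charge use heavier tools. Alba, Fateev, Litvinov and Tarnopolsky [AFLT] use Selberg integrals, and Neguţ [N] uses shuffle algebras and intersection theory; see also [KMZ]. The integral proofs in [MMS, Ch] treat the four-point block on the sphere rather than the operator identity.

### What is new

The theorem is Carlsson's. The contribution here is a proof that does without its substantial inputs.

| Step | In [C] and [GM] | Here |
|---|---|---|
| Virasoro commutation relation | Principal vertex operator construction for mass $m=1$, then induction on $m$ through limits of products of fields | One telescoping sum, for all $m$ at once (§3) |
| Size of the weight spaces | Identification with the basic module, and the Weyl–Kac character formula | Counting pairs of partitions (§4) |
| Weight spaces are Verma modules | Irreducibility of Verma modules, which rests on the Kac determinant formula | Reduction modulo 2 (§4) |
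| Rank one matrix entries | Wick's theorem, four families of two-point functions, two binomial summations, and Cauchy's determinant | One generating function and Cauchy's determinant (§5) |

The proof also determines the signs left implicit in [C]. It covers the masses at which the normalizing constant of [C, Proposition 3] vanishes.

No result of [C], [NO] or [CO] is assumed. We quote only Cauchy's determinant and the textbook facts (F1) and (F2) below, which are needed to state the theorem.

### Ideas taken from elsewhere

The passage from rank one to rank two by blending partitions is from [NO, C], and is built into the statement. The use of Cauchy's determinant follows [GM]. Relation (5) expresses the known link between the weights $(k+\frac14)^2$ and the twisted free boson [Z, BGM]. Exponentials of that boson are known to be primary fields [FLM], but we need none of this theory. Working with differences of Virasoro generators is a standard device, used for example in [N]. Formula (7) is the usual oscillator representation. I have not seen its reduction modulo 2 used to replace the Kac determinant.

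## 2. Definitions and statement

The objects below are those of [C]. Operators between graded spaces may be infinite matrices, that is, they may take values in the graded completion.

### The wedge space

For a partition $\lambda$ put $S(\lambda)=\{\lambda_i-i+1: i\ge1\}$. The infinite wedge space $\Lambda$ has basis
$$|\lambda\rangle=\underline{\lambda_1}\wedge\underline{\lambda_2-1}\wedge\underline{\lambda_3-2}\wedge\cdots,\qquad \deg|\lambda\rangle=|\lambda|.$$
We give it the symmetric bilinear form for which this basis is orthonormal, and write $*$ for adjoints.

The matrix unit $E_{ij}$ replaces $\underline j$ by $\underline i$. For $i\le 0$ we subtract the identity from $E_{ii}$. Put
$$\alpha_n=\sum_j E_{j,j+n},\qquad h_n=\sum_j(-1)^jE_{j,j+2n},$$
$$e_n=\sum_{j\text{ even}}E_{j,j+2n-1},\qquad f_n=\sum_{j\text{ odd}}E_{j,j+2n+1}.$$
We use two standard facts [KR, Lectures 4, 5, 9, 10].

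**(F1)** We have $[\alpha_i,\alpha_j]=i\delta_{i+j,0}$, and $\Lambda$ is freely generated by $|\emptyset\rangle$ over $\mathbb C[\alpha_{-1},\alpha_{-2},\dots]$. For $X,Y\in\mathfrak{sl}_2=\langle e,h,f\rangle$,
$$[X_i,Y_j]=[X,Y]_{i+j}+i\,\delta_{i+j,0}\operatorname{tr}(XY),\qquad [\alpha_{2i},X_j]=0 .$$

**(F2)** The Segal–Sugawara operators
$$L_n=\tfrac1{12}\sum_i :\!2e_if_{n-i}+2f_ie_{n-i}+h_ih_{n-i}\!:$$
satisfy the Virasoro relations with central charge $1$, and $[L_n,X_j]=-jX_{n+j}$.

It follows at once that
$$T_n=L_n+\tfrac14h_n+\tfrac1{16}\delta_{n,0}$$
also satisfy the Virasoro relations with central charge $1$. These are the operators $L_{n,1/4}$ of [C]. The defining formulas show that $T_n$ lowers degree by $2n$, that $T_0|\emptyset\rangle=\frac1{16}|\emptyset\rangle$, and that
$$\alpha_n^*=\alpha_{-n},\qquad h_n^*=h_{-n},\qquad e_n^*=f_{-n},\qquad T_n^*=T_{-n}.$$

By (F1), $\Lambda=\Lambda_e\otimes\Lambda_o$, where $\Lambda_e=\mathbb C[\alpha_{-2},\alpha_{-4},\dots]$ and $\Lambda_o=\mathbb C[\alpha_{-1},\alpha_{-3},\dots]$. We identify $\Lambda_o$ with $1\otimes\Lambda_o$. The $h_n$ and $T_n$ commute with the even $\alpha$'s, so they act on the second factor only. They also commute with $h_0$, so they preserve
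$$V_k=\{v\in\Lambda_o: h_0v=2kv\}.$$

Finally, put
$$\Gamma^{(m)}(x)=\exp\Big(m\sum_{n>0}\frac{x^n\alpha_{-n}}n\Big)\exp\Big(-m\sum_{n>0}\frac{x^{-n}\alpha_n}n\Big)=\Gamma_e^{(m)}(x)\otimes\Gamma^{(m)}_o(x),$$
where the two tensor factors collect the even and the odd $n$. When the argument $x$ is omitted, it equals $1$.

### The Ext operator

Let $F_\lambda(z)=\sum_{s\in S(\lambda)}z^s$, viewed as a rational function. At $t_1=-t_2=1$, the rank one Ext character and its Euler class are
$$\mathcal E_{\mu\nu}(z)=F_\emptyset(z^{-1})F_\emptyset(z)-F_\mu(z^{-1})F_\nu(z)=\sum_s c_sz^s,\qquad w_{\mu\nu}(m)=\prod_s(m+s)^{c_s}.$$
The sum is finite, as (8) below confirms.

Let $\mathcal H^2$ have an orthonormal basis $u_{\boldsymbol\mu}$ indexed by pairs of partitions $\boldsymbol\mu=(\mu^1,\mu^2)$, and put $|\boldsymbol\mu|=|\mu^1|+|\mu^2|$. For $\mathbf a=(a_1,a_2)$ and $\mathbf b=(b_1,b_2)$, define
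$$w_{\boldsymbol\mu\boldsymbol\nu}(\mathbf a,\mathbf b,m)=\prod_{i,j=1}^2w_{\mu^i\nu^j}(m+b_j-a_i),\qquad w_{\boldsymbol\mu}(\mathbf a)^2=w_{\boldsymbol\mu\boldsymbol\mu}(\mathbf a,\mathbf a,0).$$
The Ext operator is given by
$$\big(W^{(m)}_{\mathbf b,\mathbf a}(x)u_{\boldsymbol\mu},u_{\boldsymbol\nu}\big)=x^{|\boldsymbol\nu|-|\boldsymbol\mu|}\,\frac{w_{\boldsymbol\mu\boldsymbol\nu}(\mathbf a,\mathbf b,m)}{w_{\boldsymbol\mu}(\mathbf a)\,w_{\boldsymbol\nu}(\mathbf b)}.\tag{1}$$

The sign of $w_{\boldsymbol\mu}(\mathbf a)$ is not specified in [C]; changing it amounts to changing the sign of $u_{\boldsymbol\mu}$. For the $\mathbf a$ in the theorem we shall see that $w_{\boldsymbol\mu\boldsymbol\mu}(\mathbf a,\mathbf a,0)>0$, and we take the positive root.

### Blending

A set that differs from $\mathbb Z_{\le0}$ in finitely many elements is uniquely of the form $S(\lambda)+c$. Its *charge* $c$ is the number of elements added minus the number removed. Separating even and odd elements therefore gives a bijection $(\boldsymbol\mu,k)\leftrightarrow\mu$, where $k\in\mathbb Z$ and
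$$S(\mu)=2\big(S(\mu^1)+k\big)\ \sqcup\ \Big(2\big(S(\mu^2)-k\big)-1\Big).\tag{2}$$
We call $\mu$ the *blend* of $(\boldsymbol\mu,k)$. Define $\gamma_k:\mathcal H^2\to\Lambda$ by $\gamma_ku_{\boldsymbol\mu}=|\mu\rangle$, and put $v_k=\gamma_ku_{(\emptyset,\emptyset)}$.

### The Liouville vertex operator

Let $M_\Delta$ be the Verma module of central charge $1$ with lowest weight vector $\mathbf 1_\Delta$ of weight $\Delta$. We write $T_n$ for its Virasoro generators too. A vector of weight $\Delta+N$ has *level* $N$. The Shapovalov form is defined by $(\mathbf 1_\Delta,\mathbf 1_\Delta)=1$ and $T_n^*=T_{-n}$.

The Liouville vertex operator from $M_\Delta$ to $M_{\Delta'}$ is $V^\eta_{\Delta',\Delta}(x)=x^{\Delta+\eta-\Delta'}\mathcal V(x)$, where
$$[T_n,\mathcal V(x)]=\big(\eta(n+1)x^n+x^{n+1}\partial_x\big)\mathcal V(x),\qquad(\mathcal V(x)\mathbf 1_\Delta,\mathbf 1_{\Delta'})=x^{\Delta'-\eta-\Delta}.$$
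The relation for $n=0$ says that the entries of $V^\eta_{\Delta',\Delta}(x)$ from level $N$ to level $N'$ are $x^{N'-N}$ times those of $V=V^\eta_{\Delta',\Delta}(1)$. The remaining conditions then read
$$[T_n-T_0,V]=n\eta V\quad(n\in\mathbb Z),\qquad (V\mathbf 1_\Delta,\mathbf 1_{\Delta'})=1.\tag{3}$$

These conditions determine every pairing $(Vu,u')$. Indeed, the relations with $n>0$ reduce it to the case $u'=\mathbf 1_{\Delta'}$, and those with $n<0$ then reduce it to $u=\mathbf 1_\Delta$. So (3) has at most one solution when the Shapovalov form of $M_{\Delta'}$ is nondegenerate. We prove both nondegeneracy and existence in the case at hand.

### The theorem

**Theorem** (Carlsson). *Let $k,l\in\mathbb Z$ and $m\in\mathbb C$. Put $\Delta_k=(k+\frac14)^2$, $\mathbf a=(k-\frac12,-k-1)$ and $\mathbf b=(l-\frac12,-l-1)$.*

*(i) The map $\gamma_k$ is injective, with image $\Lambda_e\otimes V_k$.*

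*(ii) There is an isomorphism of Virasoro modules $M_{\Delta_k}\to V_k$ sending $\mathbf 1_{\Delta_k}$ to $v_k$. The Shapovalov form of $M_{\Delta_k}$ is nondegenerate.*

*(iii) Under these isomorphisms,*
$$\gamma_l\,W^{(m)}_{\mathbf b,\mathbf a}(x)\,\gamma_k^{-1}=\Gamma_e^{(2m)}(x^{1/2})\otimes V^{m^2}_{\Delta_l,\Delta_k}(x).\tag{4}$$

Part (i) is Theorem 1(a) of [C]. Parts (ii) and (iii) give Theorem 1(b).

## 3. A telescoping sum

By definition $\alpha_{2j+1}=e_{j+1}+f_j$. By (F1) and (F2),
$$[T_n,e_{j+1}]=\big(-j-1+\tfrac12\big)e_{n+j+1},\qquad [T_n,f_j]=\big(-j-\tfrac12\big)f_{n+j}.$$
The two coefficients agree, which is the reason for the shift $\frac14$ in $T_n$. Hence
$$[T_n,\alpha_r]=-\tfrac r2\,\alpha_{r+2n}\qquad(r\text{ odd}).\tag{5}$$

**Lemma 1.** *For all $n\in\mathbb Z$ and $m\in\mathbb C$, we have $[T_n-T_0,\Gamma_o^{(2m)}]=nm^2\,\Gamma_o^{(2m)}$.*

*Proof.* Write $\Gamma_o^{(2m)}=e^{A_-}e^{A_+}$, where $A_\pm=-2m\sum\alpha_r/r$ and the sum is over odd $r$ with $\pm r>0$. Let $n\ge0$, and put
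$$D=T_n-T_0,\qquad B=\alpha_1+\alpha_3+\dots+\alpha_{2n-1}.$$
By (5), the commutators telescope:
$$[D,A_\pm]=m\sum_{r\text{ odd},\ \pm r>0}(\alpha_{r+2n}-\alpha_r)=\mp mB .$$
Also $[B,A_+]=0$ and $[B,A_-]=2mn$. Therefore
$$De^{A_-}=e^{A_-}(D+mB+nm^2),\qquad (D+mB)e^{A_+}=e^{A_+}D.$$
Combining the two identities proves the lemma for $n\ge0$. Taking adjoints replaces $(n,m)$ by $(-n,-m)$ and gives the remaining cases. ∎

## 4. Proof of (i) and (ii)

### Counting

The operator $h_0$ acts on $|\mu\rangle$ by the charge of the even part of $S(\mu)$ minus the charge of the odd part. By (2), this number is $2k$. So $\gamma_k$ maps the basis $u_{\boldsymbol\mu}$ bijectively onto a basis of the $2k$-eigenspace of $h_0$ in $\Lambda$. That eigenspace is $\Lambda_e\otimes V_k$, which proves (i).

The size $|\mu|$ is the sum of the elements added to $\mathbb Z_{\le 0}$ to form $S(\mu)$, minus the sum of those removed. For $\boldsymbol\mu=(\emptyset,\emptyset)$, the even elements contribute $k(k+1)$ and the odd elements contribute $k^2$. Each further box of $\boldsymbol\mu$ raises one element by $2$. Thus
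$$|\mu|=2k^2+k+2|\boldsymbol\mu|.\tag{6}$$

Put $P=\prod_{j\ge1}(1-z^{2j})^{-1}$. By (6), $\Lambda_e\otimes V_k$ has graded dimension $z^{2k^2+k}P^2$. Since $\Lambda_e$ has graded dimension $P$, the space $V_k$ has graded dimension $z^{2k^2+k}P$.

The vector $v_k$ has the lowest degree in $\Lambda_e\otimes V_k$. So it lies in $V_k$ and is killed by $h_n$ and $T_n$ for $n>0$. By (5), $T_0=\frac12\deg+\frac1{16}$ on $\Lambda_o$, and hence $T_0v_k=\Delta_kv_k$. We obtain a homomorphism $M_{\Delta_k}\to V_k$ between spaces that have the same dimension at each level.

### Coordinates on $V_k$

We have $[h_i,h_j]=2i\delta_{i+j,0}$ and $h_j^*=h_{-j}$. Hence the vectors $h_{-\lambda_1}\cdots h_{-\lambda_\ell}v_k$, indexed by partitions $\lambda$, are orthogonal with nonzero norms. By the dimension count they form a basis of $V_k$, and the form on $V_k$ is nondegenerate. We may thus write
$$V_k=\mathbb C[y_1,y_2,\dots],\qquad v_k=1,\qquad h_{-j}=y_j,\quad h_j=2j\,\partial_j\quad(j>0),$$
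where $\partial_j=\partial/\partial y_j$.

Fix $n>0$ and put $g_n=4T_{-n}v_k$, a polynomial without constant term. By (F1) and (F2),
$$[h_j,T_{-n}]=j\big(h_{j-n}+\tfrac12\delta_{j,n}\big)\qquad(j\in\mathbb Z).$$
For $j>0$, apply this relation to $v_k$. It shows that $\partial_jg_n$ equals $2y_{n-j}$ if $j<n$, equals $4k+1$ if $j=n$, and vanishes if $j>n$. For negative indices the relation reads $[T_{-n},y_j]=jy_{n+j}$. Consequently
$$4T_{-n}=g_n+4\sum_{j>0}j\,y_{n+j}\partial_j,\qquad g_n=(4k+1)y_n+\sum_{0<j<n}y_jy_{n-j}.\tag{7}$$

### Reduction modulo 2

By (7), the operator $4T_{-n}$ preserves $\mathbb Z[y_1,y_2,\dots]$. Modulo $2$ it is multiplication by $y_n$ plus a quadratic form. Therefore
$$4^\ell\,T_{-\lambda_1}\cdots T_{-\lambda_\ell}v_k\equiv y_{\lambda_1}\cdots y_{\lambda_\ell}+(\text{monomials with more than $\ell$ factors})\pmod 2 .$$
At each level, the integer matrix expressing the left sides in the monomial basis is thus unitriangular modulo $2$. Its determinant is odd, hence nonzero. So $M_{\Delta_k}\to V_k$ is an isomorphism.

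Since $T_n^*=T_{-n}$ and $(v_k,v_k)=1$, this isomorphism identifies the Shapovalov form with the nondegenerate form on $V_k$. This proves (ii). ∎

## 5. A Cauchy determinant

Given partitions $\mu$ and $\nu$, choose $N$ at least as large as both their lengths. For $1\le i\le N$ put $p_i=\mu_i+N-i$ and $q_i=\nu_i+N-i$. The positive number
$$H_\mu=\frac{\prod_ip_i!}{\prod_{i<j}(p_i-p_j)}$$
does not depend on $N$: replacing $N$ by $N+1$ multiplies the numerator and the denominator by $\prod_i(p_i+1)$.

The next lemma is the rank one formula of [NO, CO].

**Lemma 2.** *The function $w_{\mu\nu}(m)$ is a monic polynomial of degree $|\mu|+|\nu|$, and*
$$\big(\Gamma^{(m)}|\mu\rangle,|\nu\rangle\big)=(-1)^{|\mu|}\,\frac{w_{\mu\nu}(m)}{H_\mu H_\nu}.$$

*Proof.* Treat $m$ as an indeterminate. Substituting $z^{N-1}F_\mu(z)=\sum_iz^{p_i}-\frac1{1-z}$, and the same formula for $\nu$, gives
$$\mathcal E_{\mu\nu}(z)=\sum_i\frac{z^{-p_i}-z^{q_i+1}}{1-z}-\sum_{i,j}z^{q_j-p_i},\qquad w_{\mu\nu}(m)=\frac{\prod_i\prod_{s=-p_i}^{q_i}(m+s)}{\prod_{i,j}(m+q_j-p_i)}.\tag{8}$$
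So $w_{\mu\nu}$ has degree $\sum_i(p_i+q_i+1)-N^2=|\mu|+|\nu|$.

Identify the span of the partitions of length at most $N$ with $\bigwedge^N\mathbb C[t]$ by $|\mu\rangle\mapsto t^{p_1}\wedge\dots\wedge t^{p_N}$, taking the powers of $t$ to be orthonormal. Let $\tau t^p=t^{p-1}$ for $p>0$, and $\tau1=0$. For $n>0$, the operator $\alpha_n$ preserves this span and acts on it as the derivation induced by $\tau^n$. Hence $\exp(-m\sum_{n>0}\alpha_n/n)$ acts as $\bigwedge^N(1-\tau)^m$. Moving the other exponential in $\Gamma^{(m)}$ across the form, we get
$$\big(\Gamma^{(m)}|\mu\rangle,|\nu\rangle\big)=\det(G_{p_iq_j}),\qquad G_{pq}=\big((1-\tau)^mt^p,(1-\tau)^{-m}t^q\big).$$

The series $\sum_pu^pt^p$ is an eigenvector of $\tau$ with eigenvalue $u$. Therefore
$$G(u,v):=\sum_{p,q\ge0}G_{pq}u^pv^q=\frac{(1-u)^m(1-v)^{-m}}{1-uv}.$$
Differentiation gives
$$(m+v\partial_v-u\partial_u)G=m\Big(1+\frac v{1-v}+\frac u{1-u}\Big)G=m(1-u)^{m-1}(1-v)^{-m-1}.$$
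Comparing coefficients,
$$G_{pq}=\frac{(-1)^p(m-1)\cdots(m-p)}{p!}\cdot\frac{m(m+1)\cdots(m+q)}{q!}\cdot\frac1{m+q-p}.$$

Take the first two factors out of the rows and columns, and apply Cauchy's formula
$$\det\Big(\frac1{m+q_j-p_i}\Big)=\frac{\prod_{i<j}(p_j-p_i)(q_i-q_j)}{\prod_{i,j}(m+q_j-p_i)}.$$
By (8), the result is $w_{\mu\nu}(m)/(H_\mu H_\nu)$ times the sign $(-1)^{\sum p_i+\binom N2}=(-1)^{|\mu|}$. The entries of $\Gamma^{(m)}$ are polynomials in $m$, so $w_{\mu\nu}$ is a polynomial too. It is monic by (8). ∎

## 6. Proof of (iii)

By (6), $\gamma_k$ carries the grading by $|\boldsymbol\mu|$ to half the degree in $\Lambda_e$ plus the level in $V_k$. On both sides of (4), the exponent of $x$ is the change in this grading. We may therefore set $x=1$. We again treat $m$ as an indeterminate.

Let $\mu$ and $\nu$ be the blends of $(\boldsymbol\mu,k)$ and $(\boldsymbol\nu,l)$. Write $v_k=|\mu^\circ\rangle$ and $v_l=|\nu^\circ\rangle$. Equation (2) says that $F_\mu(z)=z\sum_iz^{2a_i}F_{\mu^i}(z^2)$, and likewise for $\nu$, $\mu^\circ$ and $\nu^\circ$. Hence
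$$\mathcal E_{\mu\nu}(z)=\mathcal E_{\mu^\circ\nu^\circ}(z)+\sum_{i,j}z^{2(b_j-a_i)}\mathcal E_{\mu^i\nu^j}(z^2),$$
and so
$$w_{\mu\nu}(2m)=w_{\mu^\circ\nu^\circ}(2m)\cdot4^{|\boldsymbol\mu|+|\boldsymbol\nu|}\,w_{\boldsymbol\mu\boldsymbol\nu}(\mathbf a,\mathbf b,m).$$
Since $|\mu|\equiv|\mu^\circ|\pmod2$, Lemma 2 gives
$$\big(\Gamma^{(2m)}|\mu\rangle,|\nu\rangle\big)=C(m)\,\frac{w_{\boldsymbol\mu\boldsymbol\nu}(\mathbf a,\mathbf b,m)}{\omega_\mu\,\omega_\nu},\qquad \omega_\mu=\frac{H_\mu}{4^{|\boldsymbol\mu|}H_{\mu^\circ}}>0.\tag{9}$$
Here $C(m)=(\Gamma^{(2m)}v_k,v_l)$, which is a nonzero polynomial by Lemma 2.

Take $l=k$, $\boldsymbol\nu=\boldsymbol\mu$ and $m=0$ in (9). Since $\Gamma^{(0)}$ is the identity, we get $w_{\boldsymbol\mu\boldsymbol\mu}(\mathbf a,\mathbf a,0)=\omega_\mu^2>0$. Thus $\omega_\mu=w_{\boldsymbol\mu}(\mathbf a)$, and likewise $\omega_\nu=w_{\boldsymbol\nu}(\mathbf b)$.

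Return to general $k$ and $l$. Put $\widetilde W=\gamma_lW^{(m)}_{\mathbf b,\mathbf a}(1)\gamma_k^{-1}$, whose entries lie in $\mathbb C[m]$. Let $\Psi$ be the block of $\Gamma_o^{(2m)}$ from $V_k$ to $V_l$. Comparing (9) with (1), we obtain
$$C(m)\,\widetilde W=\Gamma_e^{(2m)}\otimes\Psi .$$
The $T_n$ preserve every $V_j$, so Lemma 1 gives $[T_n-T_0,\Psi]=nm^2\Psi$.

Let $\Phi$ be the block of $\widetilde W$ from $1\otimes V_k$ to $1\otimes V_l$. The vacuum entry of $\Gamma_e^{(2m)}$ is $1$, so $\Psi=C(m)\Phi$. Cancelling $C(m)$ entry by entry in the integral domain $\mathbb C[m]$ gives
$$\widetilde W=\Gamma_e^{(2m)}\otimes\Phi,\qquad [T_n-T_0,\Phi]=nm^2\Phi .$$
These are polynomial identities, so they hold for every $m\in\mathbb C$, including the zeros of $C$.

Finally, $(\Phi v_k,v_l)=1$ by (1). Thus $\Phi$ solves (3) with $\eta=m^2$. By (ii) the solution is unique, so $\Phi=V^{m^2}_{\Delta_l,\Delta_k}(1)$. This proves (4) and completes the proof of the theorem. ∎
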